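\documentclass[10pt,conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Observation}{Observation}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hb}{\bar{H}}

\begin{document}

\title{On the Rate of Polarization for\\ Channels with Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that polar codes achieve the capacity of the deletion channel under successive cancellation decoding, with no guard bands or markers. More generally, for any Markov-modulated channel with deletions, insertions and substitutions, any hidden Markov input with information rate $I$, and any $\beta<\frac12$, there are polar codes of length $N$ with rate $I-O(N^{-\gamma})$ and block error probability $O(2^{-N^\beta})$, where $\gamma>0$ depends only on $\beta$.
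\end{abstract}

\section{Introduction}

On memoryless channels, polar codes \cite{Arikan} of length $N$ have error probability roughly $2^{-\sqrt N}$, as Ar{\i}kan and Telatar showed \cite{AT}. On the deletion channel, results of this kind are known only for modified codes. Long runs of zeros, called \emph{guard bands}, are inserted into the codeword so that the receiver can cut the output into pieces \cite{TPFV,AravaTal}. For the unmodified codes only weak polarization has been established, and this does not imply that the block error probability vanishes. The purpose of this paper is to prove that guard bands are unnecessary. We first fix the model.

Logarithms are to base 2, $h$ is the binary entropy function, and $p*q=p(1-q)+q(1-p)$. We write $u^i=(u_1,\dots,u_i)$ and $[M]=\{1,\dots,M\}$. All Markov chains are finite, stationary, irreducible and aperiodic.

\subsection{Channels with synchronization errors}

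The channel replaces each input bit $X_t$ by a random string $W_t$, possibly empty, over a finite alphabet. The receiver sees only the concatenation
\[
Y=W_1W_2\cdots W_N .
\]
The law of $W_t$ depends on $X_t$ and on the current state of a Markov chain that is independent of the input. Given the inputs and these states, the strings are independent. Their lengths are assumed to have exponential tails. The \emph{deletion channel} with parameter $d$ is the stateless case in which $W_t$ is empty with probability $d$ and equals $X_t$ otherwise.

The input is a hidden Markov process: each bit is drawn together with the next state of a second chain, from a law that depends on the current state. I.i.d. uniform bits are the simplest example. Put
\[
\Hb=\lim \tfrac1N H(X^N|Y),\qquad \Hb^\circ=\lim\tfrac1N H(X^N),
\]
with limits along $N=2^n$; they exist by Proposition~\ref{prop:rough} below. The \emph{information rate} is $I=\Hb^\circ-\Hb$. It is proved in \cite{TPFV} that the capacity of the deletion channel is the supremum of $I$ over such inputs.

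\subsection{Polarization process}

The polar transform of a single bit is that bit. If the two halves of a word have transforms $u'$ and $u''$, then the transform $u$ of the word is given by
\begin{equation}\label{eq:transform}
u_{2j-1}=u'_j\oplus u''_j,\qquad u_{2j}=u''_j .
\end{equation}
Let $U^N$ be the transform of $X^N$, where $N=2^n$. Define
\[
H_n(i)=H(U_i\mid U^{i-1},Y),
\]
and let $e_n(i)\in[0,\frac12]$ be the least error probability in guessing $U_i$ from $(U^{i-1},Y)$. The same quantities with $Y$ omitted are denoted by $H_n^\circ(i)$ and $e_n^\circ(i)$.

Let $B_1,B_2,\dots$ be independent fair bits, with partial sums $s_n=B_1+\dots+B_n$. Set $J_0=1$ and $J_n=2J_{n-1}-1+B_n$. Then $J_n$ is uniform on $[N]$, and the processes of interest are $H_n(J_n)$ and $e_n(J_n)$.

\subsection{Polar coding}\label{sec:coding}

We use the scheme of Honda and Yamamoto \cite{HY}. For $\epsilon>0$ let
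\[
\mathcal A=\{i: e_n(i)\le\epsilon,\ e_n^\circ(i)\ge\tfrac12-\epsilon\}.
\]
The message occupies the bits $U_i$ with $i\in\mathcal A$. Every other $U_i$ is sampled from its conditional law given $U^{i-1}$, using a seed shared with the receiver. The successive cancellation (SC) decoder guesses the bits in $\mathcal A$ by the MAP rule and repeats the sampling for the others.

If $U^N$ had its true law, the probability of a wrong guess would be at most $N\epsilon$. A bit-by-bit coupling shows that the law produced by the encoder is within total variation $\sum_{i\in\mathcal A}(\frac12-e_n^\circ(i))\le N\epsilon$ of the true one. Hence some fixed seed gives a code with
\begin{equation}\label{eq:code}
R=|\mathcal A|/N,\qquad P_e\le 2N\epsilon,
\end{equation}
where $P_e$ is averaged over messages. For uniform input this is one of the original coset codes of \cite{Arikan}.

The decoder takes polynomial time by the trellis method of \cite{WHYLH,TPFV}. For each dyadic block and each value $v$ of its current bit, keep a matrix $Q(v)$ indexed by pairs (position in $Y$, state). An entry is the probability, given the initial state, of the known bits, the value $v$, the substring between the two positions, and the final state. The two rules in \eqref{eq:transform} become $\sum_v Q'(u\oplus v)Q''(v)$ and $Q'(u\oplus v)Q''(v)$. Decoding thus takes $O(N\log N)$ products of matrices of order $O(|Y|+1)$.

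Polar codes with a sublinear number of deletions were studied in \cite{TFV}. For a constant deletion probability, Tal, Pfister, Fazeli and Vardy \cite{TPFV} proved that $H_n(J_n)$ approaches $\{0,1\}$. After adding guard bands, they obtained $P_e\le2^{-N^\beta}$ for $\beta<\frac13$. Guard bands were also used for insertions and substitutions in \cite{PfisterTal}, and Arava and Tal \cite{AravaTal} reached every $\beta<\frac12$ by placing them at almost all levels. These papers leave the unmodified codes unresolved, and we know of no later answer.

For channels with memory but no synchronization errors, the exponent $\frac12$ is due to \c{S}a\c{s}o\u{g}lu and Tal \cite{ST} and Shuval and Tal \cite{ShT}. A gap to capacity that is polynomially small in $N$ is known for memoryless channels \cite{GX,HAU} and, with a variant of the code, for hidden Markov noise \cite{GNS}.

\subsection{Summary of results}

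Constants in $O(\cdot)$ may depend on the channel, the input and $\beta$. Our main result is the following.

\begin{Theorem}\label{thm:code}
For every $\beta\in(0,\frac12)$ there is $\gamma>0$ such that, for every channel and input as above and every $N=2^n$, some polar code satisfies
\[
R\ge I-O(N^{-\gamma}),\qquad P_e=O(2^{-N^\beta})
\]
under SC decoding. In particular, polar codes without guard bands achieve the capacity of the deletion channel.
\end{Theorem}

\begin{Remark}
The polynomial gap is measured from the information rate of a fixed input. Approaching the deletion capacity requires changing the input, and with it the constants. Efficient capacity-achieving codes of other kinds are known \cite{PLW}; the theorem concerns the polar transform itself.
\end{Remark}

Theorem~\ref{thm:code} rests on the direct part of the next result.

\begin{Theorem}\label{thm:polar}
For every $\beta\in(0,\frac12)$ there is $\gamma>0$ such that, for every channel and input as above,
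\begin{align}
\Pp\bigl(e_n(J_n)\le2^{-N^\beta}\bigr)&=1-\Hb+O(N^{-\gamma}),\label{eq:low}\\
\Pp\bigl(e_n(J_n)\ge\tfrac12-2^{-N^\beta}\bigr)&=\Hb+O(N^{-\gamma}).\label{eq:high}
\end{align}
Conversely, for the deletion channel with $0<d<1$, uniform input and $\beta>\frac12$, the left side of \eqref{eq:low} tends to $0$.
\end{Theorem}

The method of \cite{AT} is to obtain a rough bound first, and then to bootstrap it through a process that is either squared or doubled at each step. That process comes from a recursion for the Bhattacharyya parameter. The recursion is unavailable here, because the receiver does not know where the output of the first half ends. We recover the same process in another way: it counts the sets of blocks that can cause a decoding error. This requires only that errors in the blocks be sparse. We obtain sparsity by letting the bits already decoded act as a watermark, in the spirit of Davey and MacKay \cite{DM}.

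Section~\ref{sec:restate} isolates the properties that the proof uses. Sections~\ref{sec:converse} and~\ref{sec:direct} prove the converse and direct parts, and Section~\ref{sec:open} lists open problems.

\section{Problem restatement}\label{sec:restate}

\begin{Definition}
A \emph{string process} is a stationary sequence $(X_t,W_t,S_t)$ of bits, strings and states. Given the past, the triple at time $t$ has a fixed law that depends only on $S_{t-1}$. The states form an irreducible aperiodic chain on a finite set $\mathcal S$, and $\E e^{\tau|W_t|}<\infty$ for some $\tau>0$.
\end{Definition}

A channel and an input form a string process whose state is the pair of their states. Replacing every $W_t$ by the empty string gives another string process, whose parameters are $H_n^\circ$, $e_n^\circ$ and $\Hb^\circ$.

Let $\pi$ be the stationary law of the states. Put $\psi=1/\min_\sigma\pi(\sigma)$ and $\mu=\E|W_t|$, and let $\mathcal F_t$ be the history up to time $t$.

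\begin{Observation}\label{obs:mix}\mbox{}
\begin{enumerate}
\item[(i)] If $F\ge0$ depends only on $S_t$ and the triples after time $t$, then $\E[F|\mathcal F_t]\le\psi\,\E F$.
\item[(ii)] The joint law of two intervals separated by a large enough gap is at least half the product of their laws.
\item[(iii)] The variance of $|W_1\cdots W_L|$ is $O(L)$.
\item[(iv)] $\Pp(|Y|>N^2)=O(Ne^{-\tau N})$.
\end{enumerate}
\end{Observation}

For (i), note that $\E[F|\mathcal F_t]=\E[F|S_t]\le \E F/\pi(S_t)$. Items (ii) and (iii) follow from the geometric convergence of the chain, and (iv) is a union bound.

Write $n=k+m$, $L=2^k$ and $M=2^m$. Cut the input into $M$ \emph{blocks} of length $L$. Block $b$ has output $Y_b$ and transform $\mathbf U_b=(U_{b,1},\dots,U_{b,L})$. Induction on $m$ in \eqref{eq:transform} gives the following.

\begin{Observation}\label{obs:two}
Let $i=(j-1)M+l$ with $j\in[L]$ and $l\in[M]$. Let $V=(U_{1,j},\dots,U_{M,j})$, and let $T$ be the transform of $V$. Then $U_i=T_l$. Knowing $U^{i-1}$ is equivalent to knowing $T^{l-1}$ and $\mathbf U_b^{j-1}$ for all $b$.
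\end{Observation}

We will prove the direct part in this form.

\begin{Theorem}\label{thm:main}
For every $\beta\in(0,\frac12)$ there is $\gamma>0$ such that \eqref{eq:low} and \eqref{eq:high}, with $\ge$ in place of $=$, hold for every string process.
\end{Theorem}

The two events are disjoint for large $N$, so equality follows. To deduce Theorem~\ref{thm:code}, take $\beta<\beta'<\frac12$ and $\epsilon=2^{-N^{\beta'}}$. Apply \eqref{eq:low} to the given process, and \eqref{eq:high} to the process with empty strings. This gives
\[
|\mathcal A|/N\ge(1-\Hb)+\Hb^\circ-1-O(N^{-\gamma})=I-O(N^{-\gamma}),
\]
and \eqref{eq:code} finishes the argument.

\section{Proof of the converse part}\label{sec:converse}

Let $v$ be the word whose transform is the unit vector at $J_n$. By \eqref{eq:transform}, its weight is $w=2^{s_n}$. All positions in its support are deleted with probability $d^w$, independently of the input. On this event, adding $v$ to the input flips $U_{J_n}$ but preserves $Y$, the earlier bits, and the law of the input. Hence $e_n(J_n)\ge d^w/2$.

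Fix $\frac12<\beta'<\beta$. With probability tending to $1$ we have $s_n\le\beta'n$, and then $d^w/2>2^{-N^\beta}$ for large $n$.

\section{Proof of the direct part}\label{sec:direct}

Section~\ref{sec:rough} polarizes a single block whose endpoints are known. Section~\ref{sec:locate} shows that the receiver can estimate the reliable bits of all blocks, with sparse errors, without knowing the endpoints. Section~\ref{sec:reduce} reduces the remaining $m$ levels to a scalar process, and Section~\ref{sec:boot} bootstraps that process to prove \eqref{eq:low}. Section~\ref{sec:noisy} proves \eqref{eq:high}.

\subsection{Rough polarization}\label{sec:rough}

Let $f(x)=\sqrt{x(1-x)}$. A potential of this form is used in \cite{AT}, where the estimate is credited to Hajek. The chain-rule bounds below follow \cite{ST,TPFV}.

\begin{Proposition}\label{prop:rough}
There is an absolute constant $\alpha\in(0,\frac18)$ such that, for every string process,
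\[
\E f(H_k(J_k))=O(L^{-\alpha}),\quad \E H_k(J_k)=\Hb+O(k/L).
\]
\end{Proposition}

We need two elementary inequalities.

\begin{Lemma}\label{lem:conv}
There is $c\in(0,\frac14]$ such that, for all $p,q\in[0,1]$,
\[
h(p*q)-\tfrac12\bigl(h(p)+h(q)\bigr)\ge c\,\bigl(h(p)*h(q)\bigr).
\]
\end{Lemma}
\begin{IEEEproof}
By symmetry assume $p\le q\le\frac12$. Put $x=h(p)$ and $y=h(q)$, and call the left side $\Delta$. The ratio $(h(p*p)-x)/(x(1-x))$ is continuous and positive for $0<p<\frac12$, and tends to $1$ at both ends. So it is at least some $c'>0$.

Since $p*q$ lies between $\max(q,p*p)$ and $\frac12$, we have both
\[
\Delta\ge\tfrac12(y-x),\qquad \Delta\ge c'x(1-x)-\tfrac12(y-x).
\]
Averaging with weights $\frac34$ and $\frac14$ gives $4\Delta\ge(y-x)+c'x(1-y)$. As $x*y=(y-x)+2x(1-y)$, we may take $c=\min(\frac14,\frac{c'}8)$.
\end{IEEEproof}

\begin{Lemma}\label{lem:f}
If $\frac c2x(1-x)\le\Delta\le\min(x,1-x)$, then
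\[
\tfrac12\bigl(f(x+\Delta)+f(x-\Delta)\bigr)\le\rho f(x),\quad \rho=\sqrt{1-c^2/16}.
\]
\end{Lemma}
\begin{IEEEproof}
Assume $0<x<1$, and put $u=\Delta/x$ and $v=\Delta/(1-x)$. The square of the left side, divided by $f(x)^2$, equals
\[
\tfrac12\Bigl(1-uv+\sqrt{(1-u^2)(1-v^2)}\Bigr)\le1-\tfrac14(u+v)^2 .
\]
Finally, $u+v=\Delta/(x(1-x))\ge c/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:rough}]
Take three consecutive blocks of length $L$, and fix $j\in[L]$. Put
\[
V_b=U_{b,j},\quad R_b=(\mathbf U_b^{j-1},Y_b),\quad p_b=\Pp(V_b=1|R_b).
\]
Write $H=H_k(j)=\E h(p_b)$, $H^-=H_{k+1}(2j-1)$ and $H^+=H_{k+1}(2j)$. Define
\begin{align*}
\iota_j&=I\bigl(V_1,V_2;|Y_1|\ \big|\ \mathbf U_1^{j-1},\mathbf U_2^{j-1},Y_1Y_2\bigr),\\
\kappa_j&=2H-H(V_1,V_2|R_1,R_2),
\end{align*}
where $Y_1Y_2$ is the concatenation. Then
\begin{equation}\label{eq:sum}
H^-+H^+=2H-\kappa_j+\iota_j .
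\end{equation}
The number $\kappa_j$ is the mean relative entropy of the law of $(V_1,V_2)$ given $(R_1,R_2)$ with respect to the product of Bernoulli laws with parameters $p_1,p_2$. In particular $\kappa_j\ge0$. By the chain rule,
\begin{align*}
\textstyle\sum_j\iota_j&\le H(|Y_1|)=O(k+1),\\
\textstyle\sum_j\kappa_j&\le I(\mathbf U_1,Y_1;\mathbf U_2,Y_2)\le\log|\mathcal S|.
\end{align*}
The last step holds because the two blocks are independent given $S_L$. Averaging \eqref{eq:sum} over $j$ shows that $\E H_k(J_k)$ has increments $O(k/L)$. This proves the second claim, including the existence of $\Hb$.

Let $q=\Pp(V_1\oplus V_2=1|R_1,R_2)$. Pinsker's inequality gives $\E|q-p_1*p_2|\le\sqrt{\kappa_j}$. Since $|h(x)-h(y)|\le2\sqrt{|x-y|}$, Lemma~\ref{lem:conv} yields
\[
H^-\ge\E h(q)\ge H+c\,\E[h(p_1)*h(p_2)]-2\kappa_j^{1/4}.
\]
The quantity $x*y$ is the probability that independent bits with means $x$ and $y$ differ, so it satisfies the triangle inequality. By stationarity and Observation~\ref{obs:mix}(ii), for large $L$,
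\[
2\E[h(p_1)*h(p_2)]\ge\E[h(p_1)*h(p_3)]\ge H(1-H).
\]
Thus $H^--H\ge\frac c2H(1-H)-2\kappa_j^{1/4}$. Also $H^--H\le1-H$, and $H^--H\le H+\iota_j$ by \eqref{eq:sum}.

Let $\Delta$ be the point of $[\frac c2H(1-H),\min(H,1-H)]$ nearest to $H^--H$. Then $H^-$ and $H^+$ are within
\[
\xi_j=2\iota_j+\kappa_j+2\kappa_j^{1/4}
\]
of $H+\Delta$ and $H-\Delta$, respectively. Since $|f(x)-f(y)|\le\sqrt{|x-y|}$, Lemma~\ref{lem:f} gives
\[
\tfrac12\bigl(f(H^-)+f(H^+)\bigr)\le\rho f(H)+\sqrt{\xi_j}.
\]
By concavity, the average of $\sqrt{\xi_j}$ over $j$ is $O(L^{-1/8})$. Iterating proves the first claim for any $\alpha<\min(\frac18,-\log\rho)$.
\end{IEEEproof}

From now on put $\delta=L^{-\alpha/2}$. Markov's inequality and the estimate of the mean give the following.

\begin{Corollary}\label{cor:rough}
The fractions of $j\in[L]$ with $H_k(j)\le\delta$ and with $H_k(j)\ge1-\delta$ are $1-\Hb+O(\delta)$ and $\Hb+O(\delta)$, respectively.
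\end{Corollary}

\subsection{Locating the blocks}\label{sec:locate}

Fix $\theta\in(0,1)$, let $k=\lceil\theta n\rceil$, and let $n$ be large.

\begin{Definition}
A random set $\mathcal E\subseteq[M]$ is \emph{$\eta$-sparse} if $\Pp(D\subseteq\mathcal E)\le\eta^{|D|}$ for every $D\subseteq[M]$.
\end{Definition}

\begin{Proposition}\label{prop:sparse}
For a fraction at least $1-\Hb-O(\delta)$ of the indices $j\in[L]$, the vector $V=(U_{b,j})_{b\in[M]}$ has an estimate $\hat V$, computed from $Y$ and $(\mathbf U_b^{j-1})_{b\in[M]}$, with the following property. The set
\[
\mathcal E=\{b:\hat V_b\ne V_b\text{ and }|Y|\le N^2\}
\]
is $\eta$-sparse, with $\eta=O(\delta^{1/44})$.
\end{Proposition}

Suppose first that $H_k^\circ(j)\le\delta$. Then $V_b$ can be guessed from $\mathbf U_b^{j-1}$ alone, with error probability at most $\delta$. By Observation~\ref{obs:mix}(i), the errors are $\psi\delta$-sparse.

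Apply Corollary~\ref{cor:rough} with and without $Y$. Apart from $O(\delta L)$ indices, it remains to treat
\[
\mathcal I=\{j: H_k(j)\le\delta,\ H_k^\circ(j)\ge1-\delta\}.
\]
Let $r=\lceil\sqrt L\rceil$, which is $O(\delta L)$. We may assume $|\mathcal I|>r$, and then $\mu>0$. Let $G$ consist of the first $r$ elements of $\mathcal I$. We give up these indices, and use their bits to locate the block for all later $j\in\mathcal I$.

Let $p_j(\cdot|u^{j-1})$ and $q_j(\cdot|u^{j-1},y)$ be the conditional laws of the $j$th transformed bit of a block, without and with its output. Take them to be uniform where they are undefined. Say that a string $y$ \emph{matches} $u$ if
\[
\Lambda(u,y):=\prod_{j\in G}\frac{q_j(u_j|u^{j-1},y)}{p_j(u_j|u^{j-1})}\ge2^{r/4}.
\]
This test uses no bit of $u$ beyond position $\max G$.

\begin{Lemma}\label{lem:match}
A fixed string matches $\mathbf U_b$ with probability at most $2^{-r/4}$. The string $Y_b$ matches $\mathbf U_b$ with probability at least $1-8\sqrt\delta$.
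\end{Lemma}
\begin{IEEEproof}
For fixed $y$, the product $\prod_{j\notin G}p_j\prod_{j\in G}q_j$ is a probability distribution on $u$. So $\E\Lambda(\mathbf U_b,y)\le1$, and the first claim follows.

Now evaluate all factors at $(\mathbf U_b,Y_b)$. The sum $\sum_{j\in G}(-\log q_j)$ is nonnegative with mean at most $\delta r$. It exceeds $r/4$ with probability at most $4\delta$.

Next, $-\log p_j\ge1-\log(1+\varepsilon_j)$, where $\varepsilon_j=|1-2p_j|$. For $j\in G$, Pinsker's inequality gives $\E\varepsilon_j^2\le2\delta\ln2$, so $\E\log(1+\varepsilon_j)\le2\sqrt\delta$. Thus $\sum_{j\in G}(-\log p_j)<r/2$ with probability at most $4\sqrt\delta$. Outside these two events, $\log\Lambda\ge r/4$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sparse}]
Let $\ell=\lceil2\mu L\rceil$. A substring of $Y$ \emph{starts at $a$} if exactly $a$ symbols precede it. Thus $Y_b$ starts at $a_b=|Y_1\cdots Y_{b-1}|$. Call $a$ a \emph{hit} for block $b$ if some substring of length at most $\ell$ starts at $a$ and matches $\mathbf U_b$. The \emph{window at $a$} consists of the next $2\ell$ symbols of $Y$, or of all remaining symbols if there are fewer.

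The receiver lets $O_b$ be the window at the smallest hit, or the empty string if there is no hit. It can compute $O_b$ whenever $j>\max G$.

\emph{A local substitute for $O_b$.} Call block $b$ \emph{regular} if the following conditions hold:
\begin{itemize}
\item $Y_b$ matches $\mathbf U_b$, and $|Y_b|\le\ell$;
\item on each side where $b$ has at least five blocks, the nearest five have total output length at least $2\ell$.
\end{itemize}
By Lemma~\ref{lem:match} and Chebyshev's inequality, a block is irregular with probability at most $8\sqrt\delta+O(1/L)$.

If $b$ is regular, then $a_b$ is a hit, and we let $\tilde O_b$ be the window at the smallest hit in $[a_b-\ell,a_b]$. If $b$ is irregular, let $\tilde O_b=Y_b$. In both cases $\tilde O_b$ is determined by the blocks within distance five of $b$. By stationarity, the law of $(\mathbf U_b,Y_b,\tilde O_b)$ takes at most 36 forms as $b$ varies.

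In the regular case, $Y_b$ is a substring of $\tilde O_b$ whose offset and length are at most $\ell$. Hence $H(Y_b|\tilde O_b)=O(k)$, and the chain rule gives
\[
\sum_{j=1}^L I(U_{b,j};Y_b\mid\mathbf U_b^{j-1},\tilde O_b)=O(k).
\]
Discard each $j$ for which the summand exceeds $\delta$ for some $b$. This removes $O(k/\delta)=O(\delta L)$ indices. For each remaining $j\in\mathcal I\setminus G$ and every $b$,
\[
H(V_b\mid\mathbf U_b^{j-1},\tilde O_b)\le H_k(j)+\delta\le2\delta .
\]
Since $\min(p,1-p)\le h(p)/2$, some rule $\phi_b(\mathbf U_b^{j-1},\tilde O_b)$ guesses $V_b$ with error probability at most $\delta$. Extend it arbitrarily to all arguments. The receiver uses
\[
\hat V_b=\phi_b(\mathbf U_b^{j-1},O_b).
\]

\emph{Two causes of error.} Let $E_b$ be the event that $b$ is irregular or that $\phi_b$ errs on $\tilde O_b$. Let $F_b$ be the event that $\mathbf U_b$ is matched by a substring of $Y_1\cdots Y_{b-1}$ that has length at most $\ell$ and starts at some $a\le N^2$.

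Suppose that $|Y|\le N^2$ and neither event occurs. A hit below $a_b-\ell$ would imply $F_b$, so there is none. Hence $O_b=\tilde O_b$ and $\hat V_b=V_b$. Thus $b\in\mathcal E$ implies $E_b\cup F_b$.

We have $\Pp(E_b)\le10\sqrt\delta$. Any $D\subseteq[M]$ contains at least $|D|/11$ elements of one residue class modulo $11$, and their events $E_b$ depend on disjoint intervals. Put $\zeta=10\psi\sqrt\delta$, which is below $1$ for large $n$. Observation~\ref{obs:mix}(i) gives
\begin{equation}\label{eq:E}
\Pp\Bigl(\bigcap_{b\in D}E_b\Bigr)\le\zeta^{|D|/11}.
\end{equation}
The substrings in the definition of $F_b$ are determined by $\mathcal F_{(b-1)L}$. By Lemma~\ref{lem:match} and Observation~\ref{obs:mix}(i),
\[
\Pp(F_b\mid\mathcal F_{(b-1)L})\le\psi(N^2+1)(\ell+1)2^{-r/4}\le\zeta ,
\]
because $r\ge N^{\theta/2}$. As $F_b$ is determined by $\mathcal F_{bL}$, successive conditioning shows that \eqref{eq:E} also holds for the events $F_b$.

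If $D\subseteq\mathcal E$, then at least half of the blocks in $D$ have the same cause of error. For nonempty $D$ it follows that
\[
\Pp(D\subseteq\mathcal E)\le2^{|D|+1}\zeta^{|D|/22}\le\bigl(4\zeta^{1/22}\bigr)^{|D|},
\]
as required.
\end{IEEEproof}

\subsection{A reduction to a scalar process}\label{sec:reduce}

For each index $l$ of a transform we define a family $\mathcal D_l$ of subsets of the input positions. In length one the family is $\{\{1\}\}$. If $\mathcal D'_l$ and $\mathcal D''_l$ are the families of the two halves, set
\begin{align*}
\mathcal D_{2l-1}&=\mathcal D'_l\cup\mathcal D''_l,\\
\mathcal D_{2l}&=\{D'\cup D'':D'\in\mathcal D'_l,\ D''\in\mathcal D''_l\}.
\end{align*}
For $l=J_m$, all members have size $w=2^{s_m}$. Moreover, $|\mathcal D_l|\,z_0^{\,w}=z_m$ for any $z_0>0$, where
\begin{equation}\label{eq:z}
z_t=\begin{cases}z_{t-1}^2&\text{if }B_t=1,\\ 2z_{t-1}&\text{if }B_t=0.\end{cases}
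\end{equation}
This is the comparison process in the bootstrapping argument of \cite{AT}.

The next lemma uses the min-sum form of SC decoding \cite{LTVG}. Counting witnesses for failure under sparse noise is a familiar device in fault tolerance; see, e.g., \cite{AGP}.

\begin{Lemma}\label{lem:minsum}
Let $T$ be the transform of $V\in\{0,1\}^M$. There is a fixed rule that guesses $T_l$ from $(\hat V,T^{l-1})$ with the following property. For any joint law of $(V,\hat V)$ under which $\{b:\hat V_b\ne V_b\}$ is $\eta$-sparse, with $\eta\le1$, the rule errs with probability at most $|\mathcal D_l|(2\sqrt\eta)^w$.
\end{Lemma}
\begin{IEEEproof}
Give input position $b$ the score $(-1)^{\hat V_b}$. If $T'_l$ and $T''_l$ have scores $\lambda'$ and $\lambda''$, give $T_{2l-1}$ and $T_{2l}$ the scores
\[
\operatorname{sgn}(\lambda'\lambda'')\min(|\lambda'|,|\lambda''|)
\quad\text{and}\quad
\lambda''+(-1)^{T_{2l-1}}\lambda'.
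\]
Each score depends only on $\hat V$ and on earlier bits. Guess $0$ exactly when the score is positive.

The \emph{margin} of a bit is its score multiplied by $(-1)^{\text{bit}}$. An error forces a nonpositive margin. If $T'_l$ and $T''_l$ have margins $\nu'$ and $\nu''$, then the margin of $T_{2l}$ is $\nu'+\nu''$, and that of $T_{2l-1}$ is
\[
\operatorname{sgn}(\nu'\nu'')\min(|\nu'|,|\nu''|)\ge\min(\nu',\nu'').
\]
By induction, the margin of $T_l$ is at least
\[
\min_{D\in\mathcal D_l}\sum_{b\in D}(-1)^{\hat V_b\oplus V_b}.
\]
So an error implies that at least half the positions of some $D\in\mathcal D_l$ are wrong. For each $D$ this has probability at most $2^w\eta^{w/2}$.
\end{IEEEproof}

\subsection{Bootstrapping}\label{sec:boot}

We need the estimate of \cite{AT} for \eqref{eq:z}, with an explicit exceptional probability.

\begin{Lemma}\label{lem:boot}
For $z_0>0$ and $0<\beta<\frac12$,
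\[
\Pp\bigl(z_m>2^{-2^{\beta m}}\bigr)\le3z_0^{1/8}+e^{-2(1/2-\beta)^2m}.
\]
\end{Lemma}
\begin{IEEEproof}
Put $x_t=-\log z_t$. The bound is trivial unless $x_0\ge2$. We have $x_t\ge2^{B_t}x_{t-1}-1$, and therefore
\[
x_m\ge2^{s_m}(x_0-\Xi),\qquad \Xi=\sum_{t\ge1}2^{-s_t}.
\]
Let $g_v$ be the number of $t\ge0$ with $s_t=v$. It is geometric on $\{1,2,\dots\}$ with parameter $\frac12$, so $\E2^{g_v/2}<3$. Since $\Xi\le\sum_{v\ge0}2^{-v}g_v$, convexity gives
\[
\E2^{\Xi/4}\le\sum_{v\ge0}2^{-v-1}\,\E2^{g_v/2}<3 .
\]
Hence $\Xi\le x_0/2$ except with probability $3z_0^{1/8}$, and in that case $x_m\ge2^{s_m}$. Hoeffding's inequality bounds $\Pp(s_m<\beta m)$ by the second term.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in \eqref{eq:low}]
Given $\beta$, put $\beta'=\frac12(\beta+\frac12)$ and $\theta=\frac12(1-\beta/\beta')$. Then $\beta'(1-\theta)>\beta$, so $\beta'm-\beta n\to\infty$.

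Take an index $j$ supplied by Proposition~\ref{prop:sparse}, and let $i=(j-1)M+l$. By Observation~\ref{obs:two}, a receiver that knows $(U^{i-1},Y)$ can compute $\hat V$ and apply the rule of Lemma~\ref{lem:minsum}. For the analysis, replace $\hat V$ by $V$ when $|Y|>N^2$. The error set then becomes $\mathcal E$, and the error probability changes by at most $\Pp(|Y|>N^2)$. Thus
\[
e_n(i)\le|\mathcal D_l|(2\sqrt\eta)^w+O(Ne^{-\tau N}).
\]
For uniform $l$, the first term is distributed as $z_m$ with $z_0=2\sqrt\eta$. By Lemma~\ref{lem:boot} applied with $\beta'$, we have $e_n(i)\le2^{-N^\beta}$ for large $n$, except for a fraction
\[
O(\eta^{1/16})+e^{-2(1/2-\beta')^2m}
\]
of the values of $l$. Since $\eta=O(\delta^{1/44})$, $\delta\le N^{-\theta\alpha/2}$ and $m\ge(1-\theta)n-1$, this fraction is $O(N^{-\gamma})$ for some $\gamma>0$ that depends only on $\beta$. So is the fraction $O(\delta)$ of discarded indices $j$.
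\end{IEEEproof}

\subsection{The noisy indices}\label{sec:noisy}

For \eqref{eq:high} we may give the receiver extra information. As in \cite{ShT}, we reveal the states at the block boundaries.

\begin{IEEEproof}[Proof of the lower bound in \eqref{eq:high}]
Keep $\beta'$, $\theta$ and $k$ as above. The chain rule gives
\[
\sum_jI(U_{1,j};S_0,S_L\mid\mathbf U_1^{j-1},Y_1)\le2\log|\mathcal S|.
\]
Put $R_b=(\mathbf U_b^{j-1},Y_b,S_{(b-1)L},S_{bL})$. By Corollary~\ref{cor:rough}, a fraction at least $\Hb-O(\delta)$ of the indices $j$ satisfy $H(V_b|R_b)\ge1-2\delta$. Fix such a $j$, and let
\[
\varepsilon_b=|1-2\Pp(V_b=1|R_b)|.
\]
Pinsker's inequality gives $\E\varepsilon_b\le2\sqrt\delta$.

Given $\mathbf R=(R_b)_{b\in[M]}$, the bits $V_b$ are independent, and $V_b$ has bias $\varepsilon_b$. They can therefore be generated as follows. Independently put each $b$ into a set $\mathcal E$ with probability $\varepsilon_b$. For $b\in\mathcal E$ let $V_b$ take its likelier value, and for $b\notin\mathcal E$ toss a fair coin. By Observation~\ref{obs:mix}(i),
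\[
\Pp(D\subseteq\mathcal E)=\E\prod_{b\in D}\varepsilon_b\le(2\psi\sqrt\delta)^{|D|}.
\]

Condition on $(\mathbf R,\mathcal E)$, and call a transformed bit \emph{free} if it is uniform and independent of the earlier bits of its transform. In length one, position $b$ is free if $b\notin\mathcal E$. The two halves of a word are independent. So $T_{2l-1}$ is free if at least one of $T'_l,T''_l$ is free, and $T_{2l}$ is free if both are.

Define $\mathcal D_l^*$ like $\mathcal D_l$, with the rules for odd and even indices exchanged. By induction, $T_l$ is free unless $\mathcal E$ contains a member of $\mathcal D^*_l$. For $l=J_m$, a union bound shows that this exception has probability at most $z^*_m$. Here $z^*_t$ follows \eqref{eq:z} with $1-B_t$ in place of $B_t$, starting from $2\psi\sqrt\delta$.

For $i=(j-1)M+l$, the variables $(\mathbf R,T^{l-1})$ determine $(U^{i-1},Y)$. Hence $e_n(i)\ge\frac12(1-z_m^*)$. Lemma~\ref{lem:boot} now gives $e_n(i)\ge\frac12-2^{-N^\beta}$ for all but a fraction $O(N^{-\gamma})$ of the values of $l$. This completes the proof of Theorem~\ref{thm:main}.
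\end{IEEEproof}

\section{Open problems}\label{sec:open}

The exponent $\gamma$ given by the proof is very small. Its true value for the deletion channel is unknown, and it would be useful to compare it with the memoryless case. A polynomial gap to the deletion capacity itself would also require control of the complexity of near-optimal inputs.

The decoder analyzed here exploits the randomness of the frozen bits to locate blocks, and Theorem~\ref{thm:code} fixes these bits by averaging. We do not know whether they can all be set to zero when the input is uniform. Nor have we given an efficient construction of the information set at the stated error level.

Finally, exact SC decoding uses matrices whose order grows with $N$. The proof suggests that most of their entries are irrelevant once the blocks have been located. It remains to turn this into a decoder of nearly linear complexity with the same error exponent.

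\end{document}
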